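\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}
\newenvironment{proofOF}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\qed\par\medskip}

\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{{\rm i}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Df}{\mathfrak{D}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
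\DeclareMathOperator{\Res}{Res}

\title{Space-time limit process of stationary TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We consider TASEP in equilibrium and the associated last passage percolation model. Baik, Ferrari and P\'ech\'e found the limit law of the fluctuations at several positions and one macroscopic time, and Rahman found it for two points at different times. We obtain the limit law at any finite set of space-time points, that is, all finite-dimensional distributions of the stationary KPZ fixed point. For the percolation model we also prove that the convergence holds in total variation, even for a polynomially growing number of points, and we determine its exact order, which is $T^{-1/3}$ or $T^{-2/3}$.
\end{abstract}

\section{Introduction and result}\label{SectIntro}

\emph{Stationary TASEP.} In the totally asymmetric simple exclusion process (TASEP), each particle on $\Z$ attempts a jump to the right at rate $1$, and succeeds if the target site is vacant. We start it from the Bernoulli measure of density $\rho\in(0,1)$, which is invariant. At a large time $T$, the current has fluctuations of order $T^{1/3}$ in a window of width $T^{2/3}$ around the characteristic line. Baik, Ferrari and P\'ech\'e~\cite{BFP} computed the joint limit law at $m$ points of this window. They also showed that the times can be moved by $\Or(T^\nu)$, $\nu<1$, without changing the answer. Here we allow the times to differ by order $T$.

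\bigskip
\emph{Directed percolation model.} Put $a=1-\rho$, $b=\rho$ and $\chi=ab$. Let $w_{i,j}$, $i,j\geq0$, be independent weights with $w_{0,0}=0$. The other weights are exponential, with rate $a$ if $j=0$, rate $b$ if $i=0$, and rate $1$ if $i,j\geq1$. For $p=(x,y)\in\Z_+^2$, let $G(p)$ be the largest total weight of an up-right path from the origin to $p$. By the Burke property~\cite[Lemma 4.2]{BCS}, the field $G(p+\cdot)-G(p)$ has the law of $G$. We can therefore extend $G$ to a field on $\Z^2$ with stationary increments, and $\E\, G(x,y)=x/a+y/b$.

For a large parameter $T$, set $\e=(\chi/T)^{1/3}$ and $\kappa=2\chi^{4/3}/(1-2\chi)$. The scaled coordinates $q_T(p)=(t,\tau)$ of $p=(x,y)$ and the scaled passage time $H_T$ are defined by
\begin{equation}\label{eqScaling}
x=a^2tT+\kappa\tau T^{2/3},\quad y=b^2tT-\kappa\tau T^{2/3},\quad H_T(p)=\e\Big(G(p)-\frac xa-\frac yb\Big).
\end{equation}
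Conversely, for $q=(t,\tau)\in\R^2$ let $p_T(q)$ be the lattice point with $x=\lfloor a^2tT+\kappa\tau T^{2/3}\rfloor$ and $x+y=\lfloor(1-2\chi)tT\rfloor$. Up to rounding, the scaling of~\cite{BFP} is the case $t=1$. We write $(t,\tau)\prec(t',\tau')$ if $t<t'$, or if $t=t'$ and $\tau<\tau'$.

The one-point limit is the Baik--Rains distribution~\cite{BR,FS}. The existence of a space-time limit follows from the construction of the KPZ fixed point~\cite{MQR} and from convergence to the directed landscape~\cite{DV}. Multi-time formulas are known for the narrow wedge initial condition~\cite{Jo,JR1,Liu}, the flat one~\cite{Liu} and compactly supported ones~\cite{LL}. For random initial data, two-time formulas were obtained by Johansson and Rahman~\cite{JR2} in the half-Brownian case and by Rahman~\cite{Rah} in the stationary case. The latter is the closest earlier result. Rates and corrections for one-point laws of non-stationary models are studied in~\cite{EK,FF,Bor}.

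The present paper adds the following to~\cite{BFP,Rah}. (a) The number of points and their positions in the plane are arbitrary, and equal and distinct times are covered by one formula. (b) The formula is exact before the limit. (c) The convergence holds in total variation, uniformly in the configuration of points, and its order is determined.

\bigskip
The finite-size formula and its limit share the following structure. Integrals over the contours below are taken with respect to $dw/2\pi\I$, and $\langle\cdot,\cdot\rangle$ is the corresponding bilinear pairing.

\begin{defin}\label{DefV}
Let $F_0=1$ and $F_1,\dots,F_m$ be functions with $F_k(0)=1$. Let $\Gamma_1^-,\dots,\Gamma_m^-$ and $\Gamma_0^+,\dots,\Gamma_{m-1}^+$ be disjoint contours avoiding $0$. Write $\Gamma_k=\Gamma_k^-\cup\Gamma_k^+$, with $\Gamma_0^-=\Gamma_m^+=\emptyset$, and $\Gamma=\bigcup_k\Gamma_k$. Given $z_1,\dots,z_{m-1}$, put $z_m=0$, $1/z_0=0$, and
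\[
d_0=-1,\qquad d_k=(1-z_k)z_1\cdots z_{k-1}\quad(1\leq k\leq m).
\]
For $0\leq i\leq m$ define on $\Gamma$
\begin{equation}
E_i(w)=\frac{F_k(w)}{F_i(w)}\times
\begin{cases}(1-z_k)\Id_{[i<k]},&w\in\Gamma_k^-,\\ (1-1/z_k)\Id_{[i>k]},&w\in\Gamma_k^+.\end{cases}
\end{equation}
Let $K(w,w')=E_i(w)/(w-w')$ for $w'\in\Gamma_i$, read as $0$ if also $w\in\Gamma_i$. Set
\begin{equation}
\Rc=\sum_{k=0}^md_kF_k'(0),\qquad \Phi(w)=\frac1w\sum_{i=0}^md_iE_i(w),\qquad\Psi(w)=\frac1w,
\end{equation}
and $g=\Rc-\langle(\Id+K)^{-1}\Phi,\Psi\rangle$. Finally,
\begin{equation}\label{eqV}
\V=\oint\cdots\oint g\,\det(\Id+K)\prod_{k=1}^{m-1}\frac{dz_k}{2\pi\I\, z_k(1-z_k)},
\end{equation}
where each $z_k$ runs anticlockwise over $|z_k|=1/2$.
\end{defin}

No invertibility is needed, since we read the integrand as
\begin{equation}\label{eqEntire}
g\det(\Id+K)=(\Rc+1)\det(\Id+K)-\det(\Id+K+\Phi\otimes\Psi).
\end{equation}
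Our main result is the following.

\begin{thm}\label{MainThm}
There is a random field $\Hc$ on $\R^2$, with $\Hc(0,0)=0$ and with law independent of $\rho$, such that $(H_T(p_k))_k$ converges in distribution to $(\Hc(q_k))_k$ whenever finitely many $T$-dependent lattice points satisfy $q_T(p_k)\to q_k$. For all $m\geq1$, all $q_0\prec q_1\prec\dots\prec q_m$ with $q_k=(t_k,\tau_k)$, and all $s\in\R^m$,
\begin{equation}\label{eqMain}
\Pb\bigg(\bigcap_{k=1}^m\{\Hc(q_k)-\Hc(q_0)\leq s_k\}\bigg)=\sum_{k=1}^m\frac{\partial\V}{\partial s_k}.
\end{equation}
Here $\V$ is given by Definition~\ref{DefV} with
\begin{equation}\label{eqFlimit}
F_k(w)=\exp\left(-\tfrac13(t_k-t_0)w^3+(\tau_k-\tau_0)w^2+s_kw\right).
\end{equation}
The contour $\Gamma_k^-$ is the wedge with vertex $k-m-1$ going from $\infty e^{-2\pi\I/3}$ to $\infty e^{2\pi\I/3}$, and $\Gamma_k^+$ is the wedge with vertex $k+1$ going from $\infty e^{\pi\I/5}$ to $\infty e^{-\pi\I/5}$.
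\end{thm}

\begin{remark}
Any finite set of points, together with the origin, can be ordered by $\prec$. Hence \eqref{eqMain} gives every finite-dimensional distribution of $\Hc$. By Theorem~\ref{ThmTASEP} below and~\cite{MQR}, for $t>0$ the field $\Hc$ is the KPZ fixed point started from a two-sided Brownian motion of variance $2|\tau|$. For $q_0=(0,0)$, the case $t_1=\dots=t_m=1$ is the law found in~\cite{BFP}, and the case $m=2$, $0<t_1<t_2$, is the law found in~\cite{Rah}. We have not tried to transform the formulas into each other.
\end{remark}

Theorem~\ref{MainThm} is derived from an exact identity.

\begin{thm}\label{ThmFinite}
Let $p_k=(x_k,y_k)\in\Z_+^2\setminus\{0\}$ be arbitrary and let $0<u_1\leq\dots\leq u_m$. Then
\begin{equation}\label{eqFinite}
\E\Big(\min_{1\leq k\leq m}(u_k-G(p_k))\Big)_+=\V,\qquad
\Pb\bigg(\bigcap_{k=1}^m\{G(p_k)\leq u_k\}\bigg)=\sum_{k=1}^m\frac{\partial\V}{\partial u_k}.
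\end{equation}
Here $\V$ is given by Definition~\ref{DefV} with
\begin{equation}\label{eqFfinite}
F_k(w)=e^{u_kw}(1-w/b)^{y_k}(1+w/a)^{-x_k}.
\end{equation}
The contours are anticlockwise loops, $\Gamma_k^-$ around $-a$ in $\{\Re w<0\}$ and $\Gamma_k^+$ around $b$ in $\{\Re w>0\}$. For $i<k$, $\Gamma_i^-$ lies inside $\Gamma_k^-$ and $\Gamma_k^+$ lies inside $\Gamma_i^+$.
\end{thm}

We turn to the speed of convergence. For $D\geq2$, call $q_0\prec\dots\prec q_m$ \emph{$D$-regular} if $m$ and all $|t_k|$, $|\tau_k|$ are at most $D$ and, for each $k\geq1$, either $t_k-t_{k-1}\geq1/D$, or $t_k=t_{k-1}$ and $\tau_k-\tau_{k-1}\geq1/D$. Every configuration is $D$-regular for some $D$. Let $\Delta_T$ be the total variation distance between the laws of
\[
\big(H_T(p_T(q_k))-H_T(p_T(q_0))\big)_{1\leq k\leq m}\quad\text{and}\quad\big(\Hc(q_k)-\Hc(q_0)\big)_{1\leq k\leq m}.
\]

\begin{thm}\label{ThmRate}
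Put $\gamma=2/3$ if $\rho=1/2$ or $\tau_0=\dots=\tau_m$, and $\gamma=1/3$ otherwise.
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on $\rho$, such that $\Delta_T\leq D^CT^{-\gamma}$ for all $T\geq1$ and all $D$-regular configurations.
\item[(ii)] For each fixed configuration with $t_m>t_0$, we have $\liminf_{T\to\infty}T^\gamma\Delta_T>0$.
\end{itemize}
\end{thm}

\begin{remark}
Part (i) allows the number of points to grow like a small power of $T$. We do not determine the best power. The case $t_m=t_0$, left out of (ii), concerns sums of independent variables.
\end{remark}

\emph{Height function.} Let $\eta_j(u)$ be the occupation variables of stationary TASEP at time $u$. Define $h_u$ by $h_u(j)-h_u(j-1)=1-2\eta_j(u)$, with $h_u(0)$ equal to twice the number of jumps from $0$ to $1$ up to time $u$. Set
\[
J_k=\lfloor(1-2\rho)t_kT+2\tau_k\chi^{1/3}T^{2/3}\rfloor,
\]
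\[
M_k=(1-2\chi)t_kT+2\tau_k(1-2\rho)\chi^{1/3}T^{2/3}-2s_k\chi^{2/3}T^{1/3}.
\]

\begin{thm}[Height function representation]\label{ThmTASEP}
Let $(0,0)=q_0\prec q_1\prec\dots\prec q_m$ with $t_1>0$. With $\V$ as in Theorem~\ref{MainThm},
\[
\lim_{T\to\infty}\Pb\bigg(\bigcap_{k=1}^m\{h_{t_kT}(J_k)\geq M_k\}\bigg)=\sum_{k=1}^m\frac{\partial\V}{\partial s_k}.
\]
\end{thm}

\subsubsection*{Outline}
In Section~\ref{SectShift} we put a weight at the origin, following the shift argument of~\cite{BR,FS,BFP}, and express the multi-point law of the new model by a finite determinant. The determinantal ansatz goes back to~\cite{Sch,RS} (see also~\cite{JR2}), and the auxiliary variables $z_k$ to~\cite{Jo,BL}. In Section~\ref{SectFredholm} we remove the extra weight and prove Theorem~\ref{ThmFinite}. Cauchy-type kernels on nested contours appear in this context in~\cite{Liu}. Section~\ref{SectAsympt} contains the asymptotic analysis. There, crude bounds for complex $\e$ are improved by the Markov brothers' inequality, using that the formula is a probability for real $\e$. We borrow this idea from the polynomial method of~\cite{CGTV}. The remaining theorems are proved in Section~\ref{SectProofs}, and two auxiliary lemmas in the appendices.

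\section{The shift argument}\label{SectShift}

Fix $p_k=(x_k,y_k)\in\Z_+^2$ and $u_k$ for $1\leq k\leq m$, and put $y_0=u_0=0$. To treat equal macroscopic times we need a weaker ordering than the one in Theorem~\ref{ThmFinite}. In this section and the next we assume:
\begin{itemize}
\item[(A)] The set $\{0,\dots,m\}$ is split into intervals, called blocks, one of which is $\{0\}$. If $i<k$ lie in different blocks, then $u_i\leq u_k$. If $i<k$ lie in the same block, then $x_i<x_k$ and $y_i>y_k$.
\end{itemize}
Define
\begin{equation}\label{eqVu}
V(u)=\E\Big(\min_k(u_k-G(p_k))\Big)_+=\int_0^\infty dr\,\Pb\bigg(\bigcap_{k=1}^m\{G(p_k)\leq u_k-r\}\bigg).
\end{equation}
For small $\delta>0$, put $a_0=\delta$, $b_0=0$, and $a_i=a$, $b_j=b$ for $i,j\geq1$. Let $G^+$ be the last passage time when the weight at $(i,j)$ has rate $a_i+b_j$ for all $i,j\geq0$, and let $P^+(u)=\Pb(\bigcap_k\{G^+(p_k)\leq u_k\})$.

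\begin{prop}[Shift argument]\label{PropShift}
$V(u)=\lim_{\delta\downarrow0}\delta^{-1}P^+(u)$.
\end{prop}

\begin{proofOF}{Proposition~\ref{PropShift}}
We can write $G^+=w^++G^\delta$. Here $w^+$ is an independent exponential variable of rate $\delta$, and $G^\delta$ is obtained from $G$ by multiplying the weights $w_{0,j}$ by $b/(b+\delta)$. Thus
\[
\delta^{-1}P^+(u)=\E\int_0^\infty dr\,e^{-\delta r}\Id_{[r\leq\min_k(u_k-G^\delta(p_k))]},
\]
and bounded convergence applies.
\end{proofOF}

We now compute $P^+$. Fix $N\geq\max_ky_k$ and set
\[
A_x(w)=\prod_{0\leq i<x}(w+a_i),\quad B_y(w)=\prod_{0\leq j<y}(w-b_j),\quad F_{x,y,u}(w)=e^{uw}\frac{B_{y+1}(w)}{A_{x+1}(w)}.
\]
Let $\Ec$ be the space of finite sums of terms $e^{\omega w}R(w)$, with $R$ rational and $\omega$ real. We call $\omega$ the exponent of the term. Define a linear map $\pi$ on $\Ec$ as follows: a term with $\omega\geq0$ is sent to the sum of its principal parts, and a term with $\omega<0$ is left unchanged. Then $\pi$ is a projection. Its range is spanned by the rational functions vanishing at infinity and the terms with negative exponent. Its kernel consists of the entire functions in $\Ec$ with no negative exponent.

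Regarding functions as multiplication operators, put
\[
\Pi_k=F_{x_k,y_k,u_k}^{-1}\,\pi\,F_{x_k,y_k,u_k},\qquad c_k=1-z_k,\qquad X=(1-c_m\Pi_m)\cdots(1-c_1\Pi_1).
\]
For the moment $z_m$ is a free variable. Let $\Ec_N$ be the space of $\varphi\in\Ec$ such that $B_{N+1}\varphi$ is entire. Since $1-\pi$ produces entire functions, each $\Pi_k$ preserves $\Ec_N$. Let $W$ be the span of $1/B_1,\dots,1/B_{N+1}$. The sum of the principal parts of $\varphi\in\Ec_N$ lies in $W$, and we denote it by $[\varphi]$.

\begin{prop}\label{PropDet}
With all integrals over $|z_k|=1/2$,
\begin{equation}\label{eqDet}
P^+(u)=\oint\cdots\oint\det\big(\varphi\mapsto[X\varphi]\big)_W\prod_{k=1}^m\frac{z_k^{y_k-N}\,dz_k}{2\pi\I\, z_k(1-z_k)}.
\end{equation}
\end{prop}

\begin{proofOF}{Proposition~\ref{PropDet}}
In Parts I--III we assume $u_1\leq\dots\leq u_m$ in place of (A). Integrals in $w$ are over a large circle.

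\emph{Part I: Evolution.} Let $\lambda_j(u)=\#\{i\geq0:G^+(i,j)\leq u\}$ for $0\leq j\leq N$. This is a Markov chain on $\{\lambda_0\geq\dots\geq\lambda_N\geq0\}$, in which $\lambda_j$ increases by one at rate $a_{\lambda_j}+b_j$ whenever the order permits. Put $Z(\lambda)=\prod_jA_{\lambda_j}(b_j)$. For $\varphi^0,\dots,\varphi^N\in\Ec_N$ define
\[
Q_\varphi(\lambda,u)=e^{-u(b_0+\dots+b_N)}\det\Big[\oint\frac{dw}{2\pi\I}\,\varphi^iF_{\lambda_j,j,u}\Big]_{i,j=0}^N .
\]
Since $F_{x-1,j,u}=(w+a_x)F_{x,j,u}$, we have, with $\mathbf e_j$ the unit vectors,
\begin{equation}\label{eqFree}
\partial_uQ_\varphi(\lambda)=\sum_{j=0}^N\big(Q_\varphi(\lambda-\mathbf e_j)-(a_{\lambda_j}+b_j)Q_\varphi(\lambda)\big).
\end{equation}
Suppose that $\lambda_j=\lambda_{j+1}=x$. The identity $F_{x-1,j,u}-(a_x+b_{j+1})F_{x,j,u}=F_{x,j+1,u}$ shows that $Q_\varphi(\lambda-\mathbf e_j)-(a_x+b_{j+1})Q_\varphi(\lambda)$ is a determinant with two equal columns, hence zero. If $\lambda_N=0$, then $Q_\varphi(\lambda-\mathbf e_N)=0$, because $B_{N+1}\varphi^i$ is entire. So the terms of \eqref{eqFree} belonging to forbidden moves cancel, and $ZQ_\varphi$ solves the forward equation of the chain. This equation is triangular, so a solution is determined by its initial value.

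Take $\varphi^i=1/B_{i+1}$ and $u=0$. The $(i,j)$ entry of the determinant vanishes if $j-i<\lambda_j$ and equals $1$ if $j-i=\lambda_j$. Hence column $0$ vanishes unless $\lambda=0$, and $ZQ_\varphi(\lambda,0)=\Id_{[\lambda=0]}$.

\emph{Part II: Constraints.} The event $G^+(p_k)\leq u_k$ is the event $\lambda_{y_k}(u_k)>x_k$. Drop the index $k$, write $F=F_{x,y,u}$, and suppose that all exponents of the $\varphi^i$ are at least $-u$. We claim that
\begin{equation}\label{eqConstraint}
\Id_{[\lambda_y>x]}\,Q_\varphi(\lambda,u)=\oint\frac{z^{y-N}dz}{2\pi\I\, z(1-z)}\,Q_{(1-(1-z)\Pi)\varphi}(\lambda,u).
\end{equation}
The right side is the sum of the coefficients of degree at most $N-y$ of a polynomial in $z$. The $(i,j)$ entry of the new determinant is
\[
\oint\frac{dw}{2\pi\I}\big(F\varphi^i-(1-z)\pi(F\varphi^i)\big)r_j,\qquad r_j=F_{\lambda_j,j,u}/F,
\]
and $\pi(F\varphi^i)$ is the sum of the principal parts of $F\varphi^i$.

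If $\lambda_y\leq x$, then $r_j$ is a polynomial for all $j\geq y$, so these columns are multiplied by $z$. The determinant is divisible by $z^{N-y+1}$, and the integral is $0$. If $\lambda_y>x$, then for $j\leq y$ the function $1/r_j$ is a non-constant polynomial. So $\pi(F\varphi^i)r_j=\Or(w^{-2})$, and these columns do not depend on $z$. The determinant has degree at most $N-y$, and the integral is its value at $z=1$. This proves \eqref{eqConstraint}.

The exponents of $(1-(1-z)\Pi)\varphi^i$ are again at least $-u$. We can therefore alternate Part I and \eqref{eqConstraint}. We find that $P^+(u)$ is the integral in \eqref{eqDet} with the determinant replaced by $\sum_\lambda Z(\lambda)Q_{X\varphi}(\lambda,u_m)$, where $\varphi^i=1/B_{i+1}$.

\emph{Part III: Total mass.} We have the telescoping identity
\[
\sum_{x=0}^{n}A_x(b_j)F_{x,j,u}=e^{uw}B_j-A_{n+1}(b_j)F_{n,j-1,u}.
\]
On a large circle its last term tends to $0$ geometrically in $n$. Sum successively over $\lambda_N\leq\lambda_{N-1}$, \dots, $\lambda_1\leq\lambda_0$, and then over $\lambda_0$. For $j\geq1$ the last term gives a multiple of column $j-1$ and can be dropped. Therefore, for any $\varphi^i\in\Ec_N$,
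\[
\sum_\lambda Z(\lambda)Q_\varphi(\lambda,u)=e^{-u\sum_jb_j}\det\Big[\oint\frac{dw}{2\pi\I}\varphi^ie^{uw}B_j\Big]=\det\Big[\oint\frac{dw}{2\pi\I}\varphi^iB_j\Big].
\]
The second equality holds because, modulo entire multiples of $B_{N+1}$, the function $e^{uw}B_j$ is $e^{ub_j}B_j$ plus a combination of $B_{j+1},\dots,B_N$. Finally $\oint\frac{dw}{2\pi\I}B_j/B_{i+1}=\Id_{[i=j]}$, and \eqref{eqDet} follows.

\emph{Part IV: Reordering.} Under (A), we have proved \eqref{eqDet} with the factors of $X$ arranged by increasing $u_k$, ties being broken by the index. It remains to show that $\Pi_i$ and $\Pi_k$ commute when $i<k$ and $u_i>u_k$. Such indices lie in one block. Thus $F_{x_i,y_i,u_i}/F_{x_k,y_k,u_k}$ is a polynomial times $e^{\omega w}$ with $\omega>0$. Multiplication by it preserves $\ker\pi$, and division by it preserves $\operatorname{ran}\pi$. Hence $\ker\Pi_k\subset\ker\Pi_i$ and $\operatorname{ran}\Pi_i\subset\operatorname{ran}\Pi_k$, which gives $\Pi_i\Pi_k=\Pi_i=\Pi_k\Pi_i$.
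\end{proofOF}

\section{Reduction to a Fredholm determinant}\label{SectFredholm}

Fredholm determinants are defined by their series, for kernels with finite norm
\begin{equation}\label{eqNorm}
\|K\|=\int_\Gamma|dw|\,\sup_{w'}|K(w,w')| .
\end{equation}
This norm dominates the operator norm on $L^1(\Gamma)$. By Hadamard's inequality, $K\mapsto\det(\Id+K)$ is an entire function on this Banach space, bounded on bounded sets. Fredholm's product rule holds for such kernels.

Take the functions and contours of Theorem~\ref{ThmFinite}. For $1\leq k\leq m$, add to $\Gamma_k$ a vertical line $\Gamma_k^\infty$, oriented upwards. These lines lie to the left of all the loops, and $\Gamma_i^\infty$ lies to the left of $\Gamma_k^\infty$ for $i<k$. On $\Gamma_k^\infty$, put $E_i=(1-z_k)F_k/F_i$ if $i<k$ belongs to the block of $k$, and $E_i=0$ otherwise. By (A), $E_i=\Or(|w|^{-2})$ on the lines. Define $\V$ as before with these enlarged contours.

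\begin{prop}\label{PropFredholm}
Under assumption {\rm(A)}, $V(u)=\V$.
\end{prop}

If all blocks are singletons, the lines do not contribute. This gives the first identity of Theorem~\ref{ThmFinite}. The second follows by differentiating \eqref{eqVu} in the direction $(1,\dots,1)$.

\begin{proofOF}{Proposition~\ref{PropFredholm}}
\emph{Part I: A linear system.} Put $F_0^\delta=1$ and $F_k^\delta=F_k\,w/(w+\delta)$ for $k\geq1$. The latter is a constant multiple of $F_{x_k,y_k,u_k}$. Let $\pi_0$ take the sum of the principal parts at $0$ and $-\delta$, let $\pi_+$ take the principal part at $b$, and put $\pi_-=\pi-\pi_0-\pi_+$. Let $W_k^+$ be the span of $(w-b)^{-n}$, $1\leq n\leq N-y_k$. Then $W=\C w^{-1}\oplus W_0^+$.

Given $e_k\in\C$ and $\beta_k\in W_k^+$ for $0\leq k\leq m$, set $c_0=1$, $\alpha_0=0$, $\varphi_0=\psi_0=e_0/w+\beta_0$, and for $k\geq1$,
\[
\alpha_k=-\pi_-(F_k^\delta\varphi_{k-1}),\qquad\psi_k=\alpha_k+\frac{e_k}{w+\delta}+\beta_k,\qquad\varphi_k=\varphi_{k-1}+c_k\frac{\psi_k}{F_k^\delta}.
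\]
If $\varphi_{k-1}\in\Ec_N$, then $F_k^\delta\varphi_{k-1}$ has poles only at $-a$, $-\delta$ and $b$, of orders at most $x_k$, $1$ and $N-y_k$. The same is then true of $\psi_k$, so $\varphi_k\in\Ec_N$. Consider the linear map $\mathsf M:(e,\beta)\mapsto(e',\beta')$ given by
\begin{align*}
e_0'&=\Res_0\varphi_m,&\beta_0'&=\pi_+\varphi_m,\\
e_k'&=e_k+\Res_{-\delta}(F_k^\delta\varphi_{k-1}),&\beta_k'&=\beta_k+\pi_+(F_k^\delta\varphi_{k-1}),\qquad k\geq1.
\end{align*}
For fixed $\varphi_0\in W$, the equations $e_k'=0$, $\beta_k'=0$, $k\geq1$, form a triangular system with unit diagonal. Their solution has $\psi_k=-\pi(F_k^\delta\varphi_{k-1})$, and so $\varphi_m=X\varphi_0$. Hence $\det\mathsf M$ is the determinant in \eqref{eqDet}.

For $k\geq1$, subtract $\pi_+(F_k^\delta\beta_0')=\pi_+(F_k^\delta\varphi_m)$ from the row $\beta_k'$ and divide by $z_k$. This row becomes
\begin{equation}\label{eqRow}
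\beta_k-\frac1{z_k}\sum_{i>k}c_i\,\pi_+(F_k\psi_i/F_i).
\end{equation}
The divisions extract the factor $\prod_kz_k^{N-y_k}$, which cancels the powers in \eqref{eqDet}. The remaining determinant is a polynomial in $z_m$. Integrating over $z_m$ therefore sets $z_m=0$ and $c_m=1$. For $k=m$ the row \eqref{eqRow} is just $\beta_m$, so we may delete it and set $\beta_m=0$.

\emph{Part II: The limit $\delta\to0$.} The function $\sigma(w)=w\varphi_m(w)$ is holomorphic near $0$. We have $e_0'=\sigma(0)$ and, since $c_m=1$, also $e_m'=F_m(-\delta)\sigma(-\delta)$. Subtract $e_m'/F_m(-\delta)$ from the row $e_0'$. This row becomes
\[
\sigma(0)-\sigma(-\delta)=\delta\oint\frac{dw}{2\pi\I}\frac{\varphi_m(w)}{w+\delta},
\]
where the contour is a small fixed circle around $0$. We extract the factor $\delta$. By Lemma~\ref{LemLines} below, all matrix entries are now iterated contour integrals which are continuous at $\delta=0$, uniformly in $z$. By Proposition~\ref{PropShift}, $V(u)$ is the integral \eqref{eqV} with $g\det(\Id+K)$ replaced by the determinant of this matrix at $\delta=0$.

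At $\delta=0$, the first row is the constant term at $w=0$ of $\sum_ic_i\psi_i/F_i$, and the row $e_k'$ is $e_k+\sum_{i<k}c_ie_i$. Eliminating $e_1,\dots,e_m$ does not change the determinant, and gives $c_ke_k=d_ke$ with $e=-e_0$. We change the sign of the first row to compensate for this change of variable. We also rename $c_k\alpha_k$, $c_k\beta_k$, $c_k\psi_k$ as $\alpha_k$, $\beta_k$, $\psi_k$, and multiply the row $\beta_k'$ by $c_k$.

Let $C_k^-h(w)$ and $C_k^+h(w)$ denote $\int\frac{dv}{2\pi\I}\frac{h(v)}{w-v}$, taken over $\Gamma_k^-\cup\Gamma_k^\infty$ and over $\Gamma_k^+$ respectively. They are always evaluated outside the loop, and $C_k^-h$ to the right of the line. Put $W^+=\bigoplus_{k<m}W_k^+$. Using $-c_k/z_k=1-1/z_k$, we are left with the determinant on $\C\oplus W^+$ of
\begin{equation}\label{eqReduced}
(e,\beta)\mapsto\bigg(\Rc e-\sum_i(\alpha_i+\beta_i)(0),\ \Big(\beta_k+C_k^+\sum_iE_i\psi_i\Big)_{k<m}\bigg),
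\end{equation}
where, by Lemma~\ref{LemLines},
\begin{equation}\label{eqAlpha}
\psi_i=\frac{d_ie}w+\alpha_i+\beta_i,\qquad\alpha_k=-C_k^-\sum_iE_i\psi_i .
\end{equation}

\emph{Part III: The Fredholm determinant.} The quantity $g\det(\Id+K)$ is the determinant on $\C\oplus L^1(\Gamma)$ of
\[
(e,h)\mapsto\big(\Rc e+\langle h,\Psi\rangle,\ h+Kh+e\Phi\big).
\]
Put $\alpha_i=C_i^-h$, $\beta_i=C_i^+h$ and $\psi_i=d_ie/w+\alpha_i+\beta_i$. By the nesting of the contours, this map equals
\[
(e,h)\mapsto\Big(\Rc e-\sum_i(\alpha_i+\beta_i)(0),\ h+\sum_iE_i\psi_i\Big).
\]
On the contours in the left half-plane, $K$ is strictly block triangular. That block of $\Id+K$ thus has determinant $1$, and taking its Schur complement amounts to imposing \eqref{eqAlpha}. What remains is an operator $\Id+\mathsf N\mathsf C$ acting on $e$ and on the restriction of $h$ to the loops $\Gamma_k^+$. Here $\mathsf C(e,h)=(e,(C_k^+h)_k)$, and
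\[
\mathsf N(e,\beta)=\Big((\Rc-1)e-\sum_i(\alpha_i+\beta_i)(0),\ \sum_iE_i\psi_i\Big),
\]
with $\alpha$ determined by \eqref{eqAlpha}. The kernel of $\mathsf N\mathsf C$ is holomorphic near these compact contours, so the operator is trace class on $L^2$. By Lidskii's theorem, the determinant is the product of $1+\mu$ over the non-zero eigenvalues $\mu$ of $\mathsf N\mathsf C$. These coincide, with algebraic multiplicities, with the non-zero eigenvalues of $\mathsf C\mathsf N$.

The subspace $\C\oplus W^+$ is invariant under $\mathsf C\mathsf N$, and on it $\Id+\mathsf C\mathsf N$ is the map \eqref{eqReduced}. For any $(e,\beta)$, the function $d_ie/w+\alpha_i$ is holomorphic in $\{\Re w>0\}$. It therefore contributes to the $k$th component of $\mathsf C\mathsf N(e,\beta)$ a principal part at $b$ of order at most $N-y_k$, that is, an element of $W_k^+$. The other contributions involve only $\beta_i$ with $i>k$. So $\mathsf C\mathsf N$ is nilpotent modulo $\C\oplus W^+$, and the two determinants agree.
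\end{proofOF}

\begin{lem}\label{LemLines}
Consider the setting of Part I above, with $\delta\geq0$ small. For $w$ outside $\Gamma_k^-$ and to the right of $\Gamma_k^\infty$,
\[
\alpha_k(w)=-\sum_{i<k}c_i\int\frac{dv}{2\pi\I}\,\frac{F_k^\delta(v)\psi_i(v)}{F_i^\delta(v)\,(w-v)}.
\]
The integral is over $\Gamma_k^-\cup\Gamma_k^\infty$ if $i$ is in the block of $k$, and over $\Gamma_k^-$ otherwise.
\end{lem}

\begin{proofOF}{Lemma~\ref{LemLines}}
We prove at the same time, by induction, that $\psi_k$ is a sum of terms $e^{\omega w}R(w)$ with $R=\Or(1/w)$ and $\omega=u_k-u_l\leq0$ for some $l\leq k$ in the block of $k$.

If $i$ lies in an earlier block, all exponents of $F_k^\delta\psi_i/F_i^\delta$ are non-negative by (A). Then $\pi_-$ takes the principal part at $-a$, which is the integral over $\Gamma_k^-$.

If $i$ lies in the block of $k$, each term of $F_k^\delta\psi_i/F_i^\delta$ is $e^{\omega w}R(w)$ with $\omega=u_k-u_l$, $l$ in that block, and $R=\Or(w^{-3})$. For $\omega\geq0$ we close the line to the left, and it contributes nothing. For $\omega<0$ we close it to the right and obtain $e^{\omega w}R(w)$ minus all its principal parts. The integral over $\Gamma_k^-$ then restores the principal part at $-a$. In both cases the result is $\pi_-(e^{\omega w}R)$, and it has the form required for the induction.
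\end{proofOF}

\section{Asymptotic analysis}\label{SectAsympt}

In this section $(0,0)=q_0\prec\dots\prec q_m$ is $D$-regular with $t_1>0$, and either $\rho\geq1/2$ or the times $t_k$ are distinct. The constants $C,C_1,C_2,C_3,c,r_0>0$ depend only on $\rho$, and $r_0$ is small. Other subscripts indicate a further dependence. Since $D\geq2$, constant factors can be absorbed into powers of $D$.

The blocks are the sets of indices with equal times. Let $v\in\R^\ell$, $\ell\leq2m$, list $\tau_1,\dots,\tau_m$ and one time for each block other than $\{0\}$. We treat $v$ as a variable and write $v^*$ for its given value. Let $U$ be the complex polydisc with centre $v^*$ and radius $r_0/D$. Let $U'$ be the real cube with centre $v^*$ and half-side $r_0/(4D)$.

Call $v\in U'$ \emph{admissible} for $T$ if $(t_k,\tau_k)=q_T(p_k)$ for lattice points $p_k$. For $\e\leq D^{-C}$, the admissible $v$ are $C\e^2$-dense in $U'$, and the $p_k$ are distinct points of $\Z_+^2\setminus\{0\}$. The vector $(H_T(p_k))_k$ then has a density $f^T(v)$, because $G(p_k)$ is the weight at $p_k$ plus a function of weights on lower antidiagonals. Put
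\[
V_T(s)=\E\Big(\min_k(s_k-H_T(p_k))\Big)_+,\qquad\Df=\partial_{s_1}\cdots\partial_{s_m}\sum_{k=1}^m\partial_{s_k}.
\]
The distribution function of this vector is $\sum_k\partial_{s_k}V_T$, and so $f^T=\Df V_T$.

Define
\[
S_a(w)=\frac wa-\log\Big(1+\frac wa\Big),\qquad S_b(w)=-\frac wb-\log\Big(1-\frac wb\Big),
\]
and put $S_2=S_a+S_b$, $S_3=a^2S_a-b^2S_b$. With $u_k=x_k/a+y_k/b+s_k/\e$, the function \eqref{eqFfinite} satisfies
\begin{equation}\label{eqPhase}
\begin{aligned}
\log F_k(\e\zeta)&=t_k\chi\,\e^{-3}S_3(\e\zeta)+\tau_k\frac{2\chi^2}{1-2\chi}\,\e^{-2}S_2(\e\zeta)+s_k\zeta\\
&=-\tfrac13t_k\zeta^3+\tau_k\zeta^2+s_k\zeta+\e(\mu_1t_k\zeta^4+\mu_1'\tau_k\zeta^3)\\
&\quad+\e^2(\mu_2t_k\zeta^5+\mu_2'\tau_k\zeta^4)+\cdots.
\end{aligned}
\end{equation}
Here $\mu_1=(2\rho-1)/(4\chi)$, $\mu_2=-\chi(a^{-3}+b^{-3})/5\neq0$, and $\mu_1'=0$ when $\rho=1/2$.

\begin{prop}\label{PropExpansion}
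Let $f_j(v)$ be the coefficient of $\e^j$ in $\Df\V$, where $\V$ is computed on the wedges of Theorem~\ref{MainThm} with the formal series \eqref{eqPhase}. Let $J\geq1$. For $j\leq J$, the map $v\mapsto f_j(v)\in L^1(\R^m)$ is smooth on $U'$, and its derivatives of order at most $J$ are bounded by $D^{C_J}$. For $\e\leq D^{-C}$ and admissible $v$,
\begin{equation}\label{eqExpansion}
\Big\|f^T(v)-\sum_{j<J}\e^jf_j(v)\Big\|_{L^1(\R^m)}\leq D^{C_J}\e^J .
\end{equation}
\end{prop}

The proof uses three lemmas. The first supplies the contours.

\begin{lem}\label{LemContours}
There are $r_1>0$, $M\geq2$ and piecewise smooth loops $\gamma^\pm$ through $0$ with the following properties.
\begin{itemize}
\item[(a)] The loop $\gamma^-$ lies in $\{-M\leq\Re w\leq0\}$ and is strictly star-shaped about $-a$. The loop $\gamma^+$ lies in $\{\Re w\geq0\}$ and is strictly star-shaped about $b$. In $\{|w|\leq r_1\}$ they consist of the rays of angles $\pm2\pi/3$ and $\pm\pi/5$ respectively.
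\item[(b)] We have $\pm\Re S_3>0$ on $\gamma^\pm\setminus\{0\}$.
\item[(c)] If $\rho\geq1/2$, then $\pm\Re S_2>0$ on $\gamma^\pm\setminus\{0\}$, and $\Re S_2(w)\leq-\log|w|$ for $\Re w\leq-M$.
\end{itemize}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemContours}}
Write $w=X+\I Y$ and $\vartheta(r)=r-\frac12\log(1+2r+2r^2)$. The function $\vartheta$ is strictly increasing, $\vartheta(0)=0$, and $\vartheta(r)+\vartheta(-r)=-\frac12\log(1+4r^4)$. On $|Y|=|X|$ we have $\Re S_a=\vartheta(X/a)$ and $\Re S_b=\vartheta(-X/b)$. Both real parts decrease in $|Y|$. Near the origin, $S_3(w)=-w^3/(3\chi)+\Or(w^4)$.

Let $\gamma^-$ be the polygon with vertices $0$, $r_1(-1/\sqrt3+\I)$, $r_1(-1+\I)$, $M(-1+\I)$ and their conjugates. The first two sides lie in the sector $2\pi/3\leq\arg w\leq3\pi/4$, so $\Re S_3<0$ there for small $r_1$. On the third side, $\Re S_a<0<\Re S_b$. On the vertical side, $\Re S_3\leq-M+\Or(\log M)$. This proves (b) for $\gamma^-$.

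Suppose that $a\leq b$. For $X<0$ and $|Y|\geq|X|$,
\[
\Re S_2\leq\vartheta(X/a)+\vartheta(-X/b)\leq\vartheta(X/b)+\vartheta(-X/b)<0.
\]
For $X\leq-M$ with $M$ large, $\Re S_2\leq-\log|(1+w/a)(1-w/b)|\leq-\log|w|$. This proves the parts of (c) that concern the left half-plane.

On the right, start from the loop of the Szeg\H{o} curve $\{\Re S_b=0,\ X\geq0\}$, that is, $Y^2=b^2e^{-2X/b}-(b-X)^2$. It is star-shaped about $b$ and leaves $0$ at angles $\pm\pi/4$. Since $e^{-2r}<1-2r+2r^2$ for $r>0$, we have $|Y|<X$ on it away from $0$, and hence $\Re S_a>0$. So $\Re S_2$ and $\Re S_3$ are positive there. To get $\gamma^+$, replace the part $X<r_1$ by the rays of angles $\pm\pi/5$ and two vertical segments. The new pieces lie inside the loop, where $\Re S_b\geq0$ and $\Re S_a>0$, so $\Re S_2>0$ on them. They also lie in $\pi/5\leq|\arg w|\leq\pi/4$, so $\Re S_3>0$ on them for small $r_1$.
\end{proofOF}

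Take $r_0\leq r_1/2$. Let $\Gamma_k^-$ be the contraction of $\gamma^-$ towards $-a$ that moves $0$ to $(k-m-1)\e$. Let $\Gamma_k^+$ be the contraction of $\gamma^+$ towards $b$ that moves $0$ to $(k+1)\e$. Let $\Gamma_k^\infty=\{\Re w=-M+(k-m-1)\e\}$. These contours are nested as required.

From now on we use the variable $\zeta=w/\e$. The contours then have mutual distances at least $c$ and distance at least $1$ from the origin. In $\{|\zeta|\leq r_0/\e\}$ they coincide with the wedges of Theorem~\ref{MainThm}. The change of variable multiplies $g$ by $\e$ and leaves $\det(\Id+K)$ unchanged. So, whenever (A) holds, Proposition~\ref{PropFredholm} says that $V_T(s)$ is the quantity $\V$ for these contours and the functions $F_k(\e\zeta)$.

Let $\V^\Lambda(\e,v,s)$ be the quantity $\V$ for the functions $F_k(\e\zeta)$ on the wedges cut off at $|\zeta|\leq\Lambda$. By \eqref{eqPhase}, it is holomorphic in $(\e,v)\in\{|\e|<r_0/\Lambda\}\times U$. At $\e=0$ we also allow $\Lambda=\infty$, which gives the function $\V$ of Theorem~\ref{MainThm}.

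\begin{lem}\label{LemCrude}
There is $C_1$ such that the following holds for $L\geq D$ and $\Lambda_0=L^{C_1}$. Let $\max_k|s_k|<L$, let $\partial^\alpha$ be a derivative in $s$ of order at most $m+1$, and let $\Lambda_0\leq\Lambda\leq\Lambda'\leq\infty$.
\begin{itemize}
\item[(a)] $|\partial^\alpha\V^{\Lambda_0}|\leq e^{\Lambda_0}$ on the domain of $\V^{\Lambda_0}$.
\item[(b)] $|\partial^\alpha(\V^{\Lambda'}-\V^\Lambda)|\leq e^{-2\Lambda}$ on the domain of $\V^{\Lambda'}$.
\item[(c)] $|\partial^\alpha(V_T-\V^\Lambda)|\leq e^{-2\Lambda}$ if $0<\e<r_0/\Lambda$ and $v$ is admissible.
\end{itemize}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemCrude}}
In (a) and (b) we work on the cut wedges, and in (c) on the full rescaled contours. In (c), assumption (A) holds for large $C_1$, since indices $i<k$ in different blocks satisfy $u_k-u_i\geq c\e^{-3}/D-CD\e^{-2}-2L\e^{-1}$.

\emph{Step 1: The kernels.} Put $\nu(\zeta)=(1+|\zeta|)^{m+1}\max_i|E_i(\zeta)|$. We claim that, for some $C_2$ and all large $C_1$,
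\begin{equation}\label{eqNu}
\int_\Gamma\nu\,|d\zeta|\leq\exp(L^C),\qquad\int_{|\zeta|>\Lambda''}\nu\,|d\zeta|\leq e^{-3\Lambda''}\quad\text{for }L^{C_2}\leq\Lambda''\leq\Lambda .
\end{equation}
For $|\e\zeta|\leq r_0$, the coefficients of $t_k$ and $\tau_k$ in \eqref{eqPhase} are $-\frac13\zeta^3(1+\Or(r_0))$ and $\zeta^2(1+\Or(r_0))$. Let $i<k$ and $v\in U$. If $i,k$ are in different blocks, then $t_k-t_i$ has modulus at least $1/(2D)$ and argument $\Or(r_0)$. If they are in the same block, this is true of $\tau_k-\tau_i$. Hence, for $|\zeta|\geq CL/r_0$, both $\log|F_k/F_i|$ on the left wedges and $\log|F_i/F_k|$ on the right wedges are at most
\[
-c|\zeta|^3/D+CD|\zeta|^2+2L|\zeta|,\qquad\text{respectively}\qquad-c|\zeta|^2/D+2L|\zeta|,
\]
in these two cases. So they are at most $-|\zeta|^{3/2}$ for $|\zeta|\geq L^C$. For $|\zeta|\leq L^C$ they are bounded by a power of $L$. This proves \eqref{eqNu} on the wedges, with room to spare.

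In (c), the rest of the loops lies within distance $Cm\e$ of $\gamma^\pm$ in the variable $w$. By Lemma~\ref{LemContours}, $|E_i|\leq\exp(-c\e^{-2}/D)$ there. On the lines, $|E_i|\leq C|w|^{-n}e^{CL/\e}$, with $|w|\geq2$ and $n=x_k-x_i\geq c\e^{-2}/D$. These parts contribute at most $\exp(-\e^{-3/2})\leq e^{-4\Lambda}$ to the integrals, and \eqref{eqNu} follows.

Let $\Xi$ be either $K$ or $K+\Phi\otimes\Psi$, and let $\Xi^\Lambda(\zeta,\zeta')=\Id_{[|\zeta|\leq\Lambda]}\Xi(\zeta,\zeta')$. The determinants of the kernels $\Xi^\Lambda$ are those appearing in $\V^\Lambda$. Each derivative in $s$ multiplies $E_i$ by $0$ or $\pm\zeta$, and $\sum_i|d_i|\leq4$. So \eqref{eqNu} gives
\begin{equation}\label{eqXi}
\|\partial^\alpha\Xi\|\leq\exp(L^C),\qquad\|\partial^\alpha(\Xi-\Xi^\Lambda)\|\leq Ce^{-3\Lambda}.
\end{equation}

\emph{Step 2: The determinants.} Cut the part $|\zeta|\leq L^{C_2}$ of the contours into at most $L^C$ arcs, each shorter than half the minimal distance between different contours. On an arc containing $\zeta_0$, truncate the series
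\[
\frac1{\zeta-\zeta'}=\sum_{n\geq0}\frac{(\zeta_0-\zeta)^n}{(\zeta_0-\zeta')^{n+1}}
\]
after $n_0$ terms. The error is $\Or(2^{-n_0})$. Taking $n_0$ to be a large power of $L$ and using \eqref{eqNu}, we get $\Xi^\Lambda=\Xi'+\Xi''$, where $\Xi'$ has rank at most $L^C$, $\|\Xi'\|\leq\exp(L^C)$ and $\|\Xi''\|\leq1/4$. For any kernel $\Theta$ with $\|\Theta\|\leq1/4$, the product rule gives
\[
|\det(\Id+\Xi^\Lambda+\Theta)|\leq|\det(\Id+\Xi''+\Theta)|\,(1+2\|\Xi'\|)^{\operatorname{rank}\Xi'}\leq\exp(L^C).
\]
By Cauchy's estimates, the Fr\'echet derivatives of the determinant of order at most $m+2$ are bounded by $\exp(L^C)$ on the ball of radius $1/8$ around $\Xi^\Lambda$. This ball contains $\Xi$.

\emph{Step 3: Conclusion.} By the chain rule, $\partial^\alpha\det(\Id+\Xi)$ is a sum of at most $(m+1)^{m+1}$ Fr\'echet derivatives applied to $s$-derivatives of $\Xi$. In \eqref{eqEntire}, $\Rc=\sum_{k\geq1}d_ks_k=\Or(L)$, and the integration over $z$ costs a factor at most $2^m$. By \eqref{eqXi}, the quantity in (a) is at most $\exp(L^{C_3})$, and those in (b) and (c) are at most $\exp(L^{C_3}-3\Lambda)$. Here $C_3$ does not depend on $C_1$, so it suffices to take $C_1\geq C_3$.
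\end{proofOF}

\begin{lem}\label{LemMoments}
For $n\geq2$, $p,p'\in\Z^2$ and $(t,\tau)=q_T(p-p')$,
\[
\big(\E|H_T(p)-H_T(p')|^n\big)^{1/n}\leq C_n(|t|^{1/3}+|\tau|^{1/2}).
\]
\end{lem}

\begin{proofOF}{Lemma~\ref{LemMoments}}
We use the following bound of Emrah, Georgiou and Ortmann~\cite[Section 2]{EGO}, proved there for the two one-sided passage times whose maximum is $G$:
\[
\E\,|G(\lfloor a^2r\rfloor,\lfloor b^2r\rfloor)-r|^n\leq C_nr^{n/3},\qquad r\geq1.
\]
By scaling and stationarity we may take $T=1$, $p'=0$, $p\neq0$ and $t\geq0$. The point $p$ is reached from $(\lfloor a^2t\rfloor,\lfloor b^2t\rfloor)$ by one horizontal and one vertical segment, each of length $\Or(|\tau|+1)$. Along each segment the increments of $G$ are i.i.d.\ exponential. Rosenthal's inequality now gives the bound $C_n(t^{1/3}+|\tau|^{1/2}+1)$. The last term can be dropped, since $p\neq0$ implies $t+|\tau|\geq c$.
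\end{proofOF}

\begin{proofOF}{Proposition~\ref{PropExpansion}}
Split $\R^m$ into the cube $\{\max_k|s_k|<D\}$, for which we put $L=D$, and the shells $\{L/2\leq\max_k|s_k|<L\}$ with $L=2D,4D,\dots$. Fix one of these sets, $\Omega$. Let $\Lambda_n=2^nL^{C_1}$ and
\[
\mathsf h_0=\Df\V^{\Lambda_0},\qquad\mathsf h_n=\Df(\V^{\Lambda_n}-\V^{\Lambda_{n-1}})\quad(n\geq1).
\]
We regard $\mathsf h_n$ as a holomorphic function on $\{|\e|<r_0/\Lambda_n\}\times U$ with values in $L^1(\Omega)$. We may assume that $m(2L)^m\leq e^{\Lambda_0}$. By Lemma~\ref{LemCrude},
\[
\|\mathsf h_0\|\leq e^{2\Lambda_0},\qquad\|\mathsf h_n\|\leq\delta_n:=e^{-\Lambda_{n-1}}\quad(n\geq1).
\]
Let $\delta_0$ be $e^{-\Lambda_0}$ plus the supremum of $\|f^T(v)\|_{L^1(\Omega)}$ over $\e\leq D^{-C}$ and admissible $v$. Then $\delta_0\leq2$. For the shells, Lemma~\ref{LemMoments} and Markov's inequality give
\begin{equation}\label{eqTail}
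\delta_0\leq e^{-\Lambda_0}+C_km(D^{1/2}/L)^k\leq C_kL^{1-k/2}\qquad\text{for every }k\geq2.
\end{equation}

By Lemma~\ref{LemCrude}(c), $\|\mathsf h_0(\e,v)\|\leq\delta_0$ whenever $0<\e<r_0/\Lambda_0$ and $v$ is admissible. Pass to the variables $\sigma=\e\Lambda_0/r_0$ and $(v-v^*)D/r_0$. For large $C_1$ the admissible points are $\sigma^2$-dense in $[-1/4,1/4]^\ell$, so Lemma~\ref{LemMarkov} applies to $\mathsf h_0$. For $n\geq1$ we use Cauchy's estimates instead. In both cases, every derivative of order $k$ in $(\e,v)$ satisfies
\begin{equation}\label{eqDeriv}
\|\partial^\alpha\mathsf h_n(\e,v)\|\leq C_k\Lambda_n^{5k}\delta_n,\qquad0\leq\e\leq r_0\Lambda_n^{-3},\ v\in U'.
\end{equation}
By \eqref{eqTail}, for every $k$,
\begin{equation}\label{eqSum}
\sum_\Omega\sum_{n\geq0}\Lambda_n^{5k}\delta_n\leq D^{C_k}.
\end{equation}
The $\e$-derivatives of the kernels at $\e=0$ converge in the norm \eqref{eqNorm} as the cut-off is removed. Hence $f_j(v)=\frac1{j!}\sum_n\partial_\e^j\mathsf h_n(0,v)$ on $\Omega$. The claims about $f_j$ follow from \eqref{eqDeriv} and \eqref{eqSum}.

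Now fix $\e$ and an admissible $v$, and let $n_*$ be the first $n$ with $\e>r_0\Lambda_n^{-3}$. Then
\[
\Big\|f^T(v)-\sum_{n<n_*}\mathsf h_n(\e,v)\Big\|_{L^1(\Omega)}\leq\delta_{n_*}\leq C_J\e^J\Lambda_{n_*}^{5J}\delta_{n_*}.
\]
The first inequality is Lemma~\ref{LemCrude}(c) if $n_*\geq1$, and the definition of $\delta_0$ if $n_*=0$. For $n<n_*$, \eqref{eqDeriv} shows that $\mathsf h_n$ differs from its Taylor polynomial of degree $J-1$ in $\e$ by at most $C_J\e^J\Lambda_n^{5J}\delta_n$. For $n\geq n_*$, the Taylor polynomial itself obeys this bound, since $\e\Lambda_n^5\geq r_0$. Summing by \eqref{eqSum} gives \eqref{eqExpansion}.
\end{proofOF}

\section{Proof of Main Theorems}\label{SectProofs}

We use the following symmetry. Transposing the weights exchanges $\rho$ with $1-\rho$ and $(t,\tau)$ with $(t,-\tau)$, and leaves $\e$ and $\kappa$ unchanged.

\begin{proofOF}{Theorem~\ref{MainThm}}
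First let $\rho\geq1/2$. Suppose that $q_0=(0,0)$ and $t_1>0$, and take the points $p_T(q_k)$. Their coordinates are admissible and tend to $v^*$. By Lemma~\ref{LemCrude}(b),(c) and the continuity of $\V^\Lambda$ and its derivatives in $(\e,v)$, the distribution function $\sum_k\partial_{s_k}V_T$ converges to $\sum_k\partial_{s_k}\V$.

Now let $q_0\prec\dots\prec q_m$ be arbitrary, and let $q_T(p_k)\to q_k$. For $\eta>0$ and $k\geq1$, put $\tilde p_k=p_0+p_T(q_k-q_0+(\eta,0))$. By stationarity and the previous case, the distribution function of $(H_T(\tilde p_k)-H_T(p_0))_k$ converges to $\sum_k\partial_{s_k}\V_\eta$. Here $\V_\eta$ is obtained from $\V$ by increasing $t_1,\dots,t_m$ by $\eta$.

On the wedges, the functions $E_i$ have at least Gaussian decay, uniformly in $\eta\in[0,1]$. By dominated convergence in the norm \eqref{eqNorm}, $\sum_k\partial_{s_k}\V_\eta$ tends as $\eta\downarrow0$ to $\sum_k\partial_{s_k}\V$, which is continuous in $s$. By Lemma~\ref{LemMoments},
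\[
\limsup_{T\to\infty}\E|H_T(\tilde p_k)-H_T(p_k)|^2\leq C\eta^{2/3}.
\]
Hence the distribution function of $(H_T(p_k)-H_T(p_0))_k$ converges to the right side of \eqref{eqMain}. These vectors are tight by Lemma~\ref{LemMoments}, so they converge in distribution.

Including the origin among the points, we obtain the convergence of $(H_T(p_k))_k$. Coinciding $q_k$ cause no difficulty, again by Lemma~\ref{LemMoments}. The limits are consistent and define a field $\Hc$, whose law is the same for all $\rho\geq1/2$. Transposition at $\rho=1/2$ shows that this law is invariant under $\tau\mapsto-\tau$. Transposition then gives the theorem for $\rho<1/2$.
\end{proofOF}

\begin{proofOF}{Theorem~\ref{ThmRate}}
(i) We may assume $\e\leq D^{-C}$, since otherwise the bound is trivial. We use only two properties of the lattice points: their coordinates are $q_k+\Or(\e^2)$, and points with equal $t_k$ lie on one antidiagonal. After transposing and relabelling, we may therefore assume $\rho\geq1/2$.

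Add the point $(t_0-1,\tau_0)$ to the configuration and translate it to the origin. The vector of increments is a linear function of the new, longer vector, and the total variation distance does not increase under a map. So, replacing $D$ by $3D$, we may assume the setting of Section~\ref{SectAsympt}, with an admissible $v=v^*+\Or(\e^2)$. If the original $\tau_k$ were all equal, the new ones are all zero. Proposition~\ref{PropExpansion} gives
\begin{equation}\label{eqFirstOrder}
\|f^T(v)-f_0(v^*)-\e f_1(v^*)\|_{L^1}\leq D^C\e^2,\qquad\|f_1(v^*)\|_{L^1}\leq D^C.
\end{equation}
By Theorem~\ref{MainThm}, $f_0(v^*)$ is the density of $(\Hc(q_k))_k$. It remains to show that $f_1(v^*)=0$ when $\gamma=2/3$.

If $\rho=1/2$, this follows from $\mu_1=\mu_1'=0$. If all $\tau_k$ vanish, then \eqref{eqPhase} shows that $f_1(v^*)=\mu_1f^\sharp$, with $f^\sharp$ independent of $\rho$. In this case the times are distinct, so \eqref{eqFirstOrder} also holds for the transposed model. That model has the same density $f^T$ and the opposite value of $\mu_1$. Letting $T\to\infty$ gives $\mu_1f^\sharp=0$.

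(ii) Choose $i<k$ with $t_i<t_k$. If $\gamma=1/3$, choose them so that also $\tau_i\neq\tau_k$. This is possible, for otherwise $\tau_0=\tau_m$ and every $\tau_l$ equals one of these two. It suffices to bound the distance from below for this one increment. So we apply Proposition~\ref{PropExpansion} with $m=1$ and $(t,\tau)=q_k-q_i$. The coordinates of the lattice point are $(t+\Or(\e^3),\tau+\beta_T\e^2)$, with $\beta_T$ bounded. Therefore, in $L^1(\R)$,
\[
f^T-f_0=\e f_1+\e^2(f_2+\beta_T\partial_\tau f_0)+\Or(\e^3),
\]
where the $f_j$ are evaluated at $(t,\tau)$. The functions $f_1$ and $f_2+\beta\partial_\tau f_0$ are those considered in Lemma~\ref{LemNonzero}, with
\[
P_1=\mu_1t\zeta^4+\mu_1'\tau\zeta^3,\qquad P_2=\mu_2t\zeta^5+\mu_2'\tau\zeta^4+\beta\zeta^2.
\]
If $\gamma=1/3$, then $\tau\neq0$ and $Q^+=P_1\neq0$ for $j=1$. So $f_1\neq0$.

If $\gamma=2/3$, then $f_1=0$ as in (i), and $Q^\pm=\frac12P_1^2\pm P_2$ for $j=2$. When $\tau\neq0$ we must have $\rho=1/2$, and $Q^+=P_2\neq0$. When $\tau=0$, we have $Q^+(\zeta)+Q^-(-\zeta)=\mu_1^2t^2\zeta^8+2\mu_2t\zeta^5\neq0$. Thus $f_2+\beta\partial_\tau f_0\neq0$ for every real $\beta$. By continuity, its norm is bounded away from $0$ for bounded $\beta$.
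\end{proofOF}

\begin{proofOF}{Theorem~\ref{ThmTASEP}}
Let $\tilde h$ be the height function of TASEP started from the Bernoulli measure conditioned on $\eta_0=0$ and $\eta_1=1$. By~\cite[Section 3.1]{BCS}, $G$ can be realized so that
\[
\{\tilde h_u(x-y)\geq x+y\}=\{G(x,y)\leq u\},\qquad(x,y)\in\Z_+^2.
\]
Couple the two initial conditions so that they differ only at the sites $0$ and $1$. Then $|h_0-\tilde h_0|\leq2$. The basic coupling preserves the order of height functions, so $|h_u-\tilde h_u|\leq2$ for all $u$.

Hence the event $\{h_{t_kT}(J_k)\geq M_k\}$ lies between two events $\{G(x,y)\leq t_kT\}$ with $x-y=J_k$ and $x+y=M_k+\Or(1)$. For such points,
\[
x=a^2t_kT+2a\tau_k\chi^{1/3}T^{2/3}-s_k\chi^{2/3}T^{1/3}+\Or(1),
\]
\[
y=b^2t_kT-2b\tau_k\chi^{1/3}T^{2/3}-s_k\chi^{2/3}T^{1/3}+\Or(1).
\]
Thus $q_T(x,y)\to q_k$ and $x/a+y/b=t_kT-s_k/\e+\Or(1)$. Both events are of the form $\{H_T(x,y)\leq s_k+\Or(\e)\}$. Theorem~\ref{MainThm} and the continuity of \eqref{eqMain} in $s$ complete the proof.
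\end{proofOF}

\appendix

\section{An interpolation lemma}\label{AppMarkov}

The Markov brothers' inequality states that a polynomial $P$ of degree $n$ satisfies $\sup_I|P'|\leq2n^2|I|^{-1}\sup_I|P|$ on any interval $I$. By duality, the same holds for polynomials with values in a Banach space.

\begin{lem}\label{LemMarkov}
Let $\Lambda\geq\max\{\ell,1000\}$, $\delta\geq e^{-\Lambda}$ and $Q=[-1/4,1/4]^\ell$. Let $\mathsf h$ be holomorphic on the unit polydisc of $\C\times\C^\ell$, with values in a Banach space and with $\|\mathsf h\|\leq e^{2\Lambda}$. Suppose that, for each $\sigma\in(0,\Lambda^{-2}]$, we have $\|\mathsf h(\sigma,\cdot)\|\leq\delta$ on a set that is $\sigma^2$-dense in $Q$ for the maximum norm. Then every derivative of $\mathsf h$ of order $k$ is bounded on $[0,\Lambda^{-2}]\times Q$ by $C_k\Lambda^{4k}\delta$, where $C_k$ depends only on $k$.
\end{lem}

\begin{proofOF}{Lemma~\ref{LemMarkov}}
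Let $P$ be the Taylor polynomial of $\mathsf h$ of degree $n=\lceil10\Lambda\rceil$ in each variable. On the polydisc of radius $1/2$,
\[
\|\mathsf h-P\|\leq(\ell+1)2^{\ell+1-n}e^{2\Lambda}\leq e^{-\Lambda}\leq\delta .
\]
Fix $\sigma\in(0,\Lambda^{-2}]$ and let $M_\sigma=\sup_Q\|P(\sigma,\cdot)\|$. The partial derivatives of $P(\sigma,\cdot)$ are bounded on $Q$ by $4n^2M_\sigma$. Hence
\[
M_\sigma\leq2\delta+4\ell n^2\sigma^2M_\sigma\leq2\delta+M_\sigma/2.
\]
So $\|P\|\leq4\delta$ on $[0,\Lambda^{-2}]\times Q$. The Markov brothers' inequality now bounds the derivatives of $P$ on this box, and Cauchy's estimates bound those of $\mathsf h-P$.
\end{proofOF}

\section{The correction terms do not vanish}\label{AppNonzero}

\begin{lem}\label{LemNonzero}
Let $m=1$, $t>0$, $F(\zeta)=\exp(-t\zeta^3/3+\tau\zeta^2+s\zeta)$ and $j\in\{1,2\}$. Let $P_1,P_2$ be polynomials divisible by $\zeta^2$, and let $Q^\pm$ be the coefficient of $\e^j$ in $\exp(\pm(\e P_1+\e^2P_2))$. Let $f(s)$ be the coefficient of $\e^j$ in $\partial_s^2\V$, computed with $F_1=F\exp(\e P_1+\e^2P_2)$. Suppose that either $\tau\neq0$ and $Q^+\neq0$, or $\tau=0$ and $Q^+(\zeta)+Q^-(-\zeta)\not\equiv0$. Then $f(s)\neq0$ for all large $s$.
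\end{lem}

\begin{proofOF}{Lemma~\ref{LemNonzero}}
Constants in this proof may depend on all the data except $s$. Put $\sigma=\sqrt{s/t}$. In each term of the Fredholm series, move the left wedge to the vertex $-\sigma$, and the right wedge to the vertex $\sigma$ with angles $\pm\pi/3$. No pole is crossed. At distance $r$ from the vertex, both $|F|$ on the left and $|1/F|$ on the right are at most
\[
\exp\left(-\tfrac23t\sigma^3-\tfrac12t\sigma r^2-\tfrac13tr^3+2|\tau|(\sigma^2+r^2)\right).
\]
So the kernels in \eqref{eqEntire}, with the polynomial factors produced by the derivatives in $\e$ and $s$, have norm at most $\varpi=\exp(-\frac23t\sigma^3+C\sigma^2)$. The terms of \eqref{eqEntire} with two or more integrations therefore contribute $\Or(s\varpi^2)$ to $f$. The remaining terms are $s-\langle\Phi,\Psi\rangle$, where $\Phi=-F_1/\zeta$ on the left and $\Phi=1/(\zeta F_1)$ on the right. Substituting $\zeta\mapsto-\zeta$ on the right wedge, we get
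\[
f(s)=Q^+(\partial_s)I_\tau(s)+Q^-(-\partial_s)I_{-\tau}(s)+\Or(s\varpi^2),
\]
where
\[
I_\tau(s)=\int_{\Gamma_1^-}\frac{d\zeta}{2\pi\I}F(\zeta)=t^{-1/3}e^{2\tau^3/(3t^2)+\tau s/t}\Ai\big(t^{-1/3}(s+\tau^2/t)\big).
\]
Since $\Ai^{(n)}(x)\sim(-\sqrt x)^n\Ai(x)$ as $x\to\infty$, every non-zero polynomial $Q$ satisfies $Q(\partial_s)I_{\pm\tau}\sim Q(-\sigma)I_{\pm\tau}$. Also $I_{\pm\tau}\geq\exp(-\frac23t\sigma^3-C\sigma^2)$, which is much larger than $s\varpi^2$. If $\tau\neq0$, then $I_\tau/I_{-\tau}$ is a constant multiple of $e^{2\tau s/t}$, so the two main terms cannot cancel. If $\tau=0$, they combine into a single non-zero polynomial in $\partial_s$ applied to $I_0$.
\end{proofOF}

\end{document}
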